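\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
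\newcommand{\D}{\mathbb{D}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\VCat}{\cv\textrm{-}\Cat}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lan}{\mathrm{Lan}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\dd}{/\hspace*{-0.5mm}/}
\newcommand{\LE}{\mathit{LaxEpi}}
\newcommand{\LSM}{\mathit{LaxStrongMono}}

\begin{document}

\title{On the lax epimorphism factorization of enriched functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the orthogonal $\LE$-factorization system in $\VCat$, and describe it by left Kan extensions, whenever $\cv$ is complete, cocomplete and wellpowered with respect to strong monomorphisms. We show that it does not exist for all complete and cocomplete $\cv$. For $\cv=\Set$, we correct the description given by Lucatelli Nunes and Sousa and answer their question on inserters.
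\end{abstract}

\maketitle

\section{Introduction}

A 1-cell $e$ of a 2-category is a \emph{lax epimorphism} if every 2-cell $re\Rightarrow se$ comes from exactly one 2-cell $r\Rightarrow s$. In $\VCat$ these are the absolutely dense, or Cauchy dense, $\cv$-functors \cite{AeBSV,LS,DM}. They include the epimorphisms of rings and the short maps of metric spaces with dense image. The 1-cells with the unique diagonal fill-in property with respect to them are the \emph{lax strong monomorphisms}.

Lucatelli Nunes and Sousa \cite[Theorem 3.15]{LS} proved that these two classes form an orthogonal factorization system in a cocomplete 2-category satisfying a solution set condition. They proposed a concrete description of this system in $\Cat$, with the \emph{discrete splitting bifibrations} as its right class \cite[Theorem 4.6]{LS}, and asked whether all of these are inserters. They also posed the problem of describing the system in $\VCat$ through left Kan extensions, as Street and Walters \cite{SW} did for the comprehensive factorization. The later papers \cite{LPS,DM} treat the fully faithful lax epimorphisms; we know of no solution of either problem in the literature.

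Here we solve both. Let $\cv$ be a complete and cocomplete symmetric monoidal closed category. We prove that $\VCat$ has the orthogonal $(\LE,\LSM)$-factorization system whenever $\cv$ is wellpowered with respect to strong monomorphisms, and in fact under a weaker chain condition (Theorem \ref{t:main}). This covers every $\cv$ with a generating set. The lax strong monomorphisms are then exactly the transfinite composites of inserters and equifiers.

The factorization of $F:\ca\to\cb$ has a closed form (Theorem \ref{t:Lan}). Let $\ck_F$ be the closure of the presheaves $\cb(F-,b)$ under limits and colimits. The objects of the middle $\cv$-category are the pairs $(b,W)$ in which $W\subseteq\cb(F-,b)$ is small-projective in $\ck_F$ and has $\cb(-,b)$ as its left Kan extension. This gives an intrinsic characterization of the right class (Theorem \ref{t:right}). Both results hold over any $\cv$ for those $F$ with $\ck_F$ reflective. Some hypothesis is necessary: the factorization can fail to exist, even when every morphism of $\cv$ is a regular epimorphism followed by a regular monomorphism (Theorem \ref{t:fail}).

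For $\cv=\Set$ our description differs from that of \cite{LS}, which is incorrect: discrete splitting bifibrations are not closed under composition, already for posets with four elements (Example \ref{e:four}). The construction of \cite{LS} performs one step of an iteration, and we show that this iteration can take any ordinal number of steps (Theorem \ref{t:length}). The question on inserters has a negative answer (Example \ref{e:ins}).

The iteration has classical sources. On hom-objects, each step is the dominion of Isbell \cite{Isbell}, in the tensor product form studied by Mitchell \cite{Mitchell}. Repeating it is a bimodule version of Fakir's construction of the idempotent monad associated to a monad \cite{Fakir}; see also \cite{LW}. The step on objects is a truncation of the descent factorization of \cite{LN}. For similar towers, and for the fact that canonical towers are the shortest ones, see \cite{AT,KN}. El Bashir and Velebil \cite{EV} showed that a reflective and coreflective subcategory of presheaves is itself a presheaf category; Theorem \ref{t:bounded} computes this category for $\ck_F$.

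We use \cite{kelly82} for enriched categories and \cite{kelly89} for 2-dimensional limits. Numbered references to \cite{LS} are to its version of March 24, 2022.

\section{Lax epimorphisms in 2-categories}

In this section we give a supply of lax strong monomorphisms. We also note that the solution set condition of \cite{LS} is automatic in the locally presentable case.

A \emph{$\LE$-factorization} of $f$ is an equality $f=me$ with $e$ a lax epimorphism and $m$ a lax strong monomorphism. It is unique up to a unique isomorphism. If every 1-cell has one, then $(\LE,\LSM)$ is an orthogonal factorization system in the 2-dimensional sense \cite[Definition 3.1, Remark 3.3]{LS}.

\begin{definition}
A \emph{transfinite composite of inserters and equifiers}, of \emph{height} $\lambda$, is the projection $C_\lambda\to C_0$ of an inverse chain $(C_\alpha)_{\alpha\le\lambda}$ in which each $C_{\alpha+1}\to C_\alpha$ is an inserter or an equifier, and $C_\alpha=\lim_{\beta<\alpha}C_\beta$ for limit ordinals $\alpha$.
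\end{definition}

\begin{lemma}\label{l:tower}
Every transfinite composite of inserters and equifiers is a lax strong monomorphism.
\end{lemma}

\begin{proof}
A class defined by unique diagonal fill-ins is closed under composition and under limits of inverse chains. Inserters are lax strong monomorphisms by \cite[Proposition 3.6]{LS}. Let $m$ be the equifier of $\varphi$ and $\psi$, and let $mf=ge$ with $e$ a lax epimorphism. Then $\varphi ge=\psi ge$, so $\varphi g=\psi g$, and $g=mt$ for a unique $t$. Since $m$ is monic, $te=f$.\footnote{The opposite is asserted for equifiers in \cite[Remark 3.8]{LS}. The two 2-cells of that example are equal, since they agree at one of two isomorphic objects.}
\end{proof}

The next result combines \cite[Theorem 3.15]{LS} with a standard accessibility argument. It is not used in the later sections.

\begin{theorem}
Let $\A$ be a 2-category with small weighted colimits whose underlying category $\A_0$ is locally presentable. Then $\A$ has an orthogonal $(\LE,\LSM)$-factorization system.
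\end{theorem}

\begin{proof}
By the cited theorem, it suffices to find, for each $f:A\to B$, a weakly terminal object in the category of factorizations $f=pd$ with $d$ a lax epimorphism.

A 1-cell $e:X\to Y$ is a lax epimorphism if and only if the comparison from the opcomma object of $e$ along itself to $\mathsf 2\otimes Y$ is invertible. Both objects are cocontinuous functors of $e\in\A_0^{\mathsf 2}$. Hence the lax epimorphisms span a full subcategory of $\A_0^{\mathsf 2}$ which is closed under colimits and, by \cite[Remark 2.50]{AR}, accessible. It is therefore locally presentable, and coreflective.

Let $(u,v):e\to f$ be the coreflection of $f$. The pushout $e'$ of $e$ along $u$ is a lax epimorphism \cite[Lemma 3.12]{LS}, and $f=me'$ for the induced $m$. If $f=pd$ with $d$ a lax epimorphism, then $(1_A,p):d\to f$ factors through $e\to e'\to f$. This gives a morphism of factorizations $(d,p)\to(e',m)$.
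\end{proof}

\section{Dominions in the enriched context}

In this section we attach to each $\cv$-functor a tower of inserters and equifiers, and study its effect on hom-objects.

\begin{assumption}\label{a:V}
From now on $\cv=(\cv_0,\otimes,I)$ is symmetric monoidal closed, with $\cv_0$ locally small, complete and cocomplete. The 2-category of small $\cv$-categories is denoted by $\VCat$.
\end{assumption}

\begin{notation}
We write $\cp\ca=[\ca^\op,\cv]$. For $F:\ca\to\cb$ in $\VCat$, the restriction $F^*:\cp\cb\to\cp\ca$ preserves small weighted limits and colimits, and has the left adjoint $F_!=\Lan_{F^\op}$. A \emph{$\cb$-bimodule} is a $\cv$-functor $H:\cb^\op\otimes\cb\to\cv$. Formulas written with elements stand for the evident composites in $\cv_0$. We put
\[
C_F(b,c)=\int^{a\in\ca}\cb(Fa,c)\otimes\cb(b,Fa)=\big(F_!F^*\cb(-,c)\big)(b).
\]
Composition gives a bimodule morphism $\varepsilon:C_F\to\cb(-,-)$, and we write $\iota_a=1\otimes1:I\to C_F(Fa,Fa)$. By the Yoneda Lemma:
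\begin{equation}\label{eq:univ}
\parbox{0.82\textwidth}{composition with $\iota$ is a bijection from the bimodule morphisms $C_F\to H$ to the families $I\to H(Fa,Fa)$ that are $\cv$-natural in $a\in\ca$.}
\end{equation}
The \emph{collage} of $H$ consists of two copies $\delta_0,\delta_1$ of $\cb$, with hom-object $H(b,c)$ from $\delta_0b$ to $\delta_1c$ and the initial object in the other direction.
\end{notation}

The following is known (\cite[Theorem 5.6]{LS}, \cite[Section 2]{DM}); we recall the argument.

\begin{lemma}\label{l:laxepi}
A $\cv$-functor $F$ is a lax epimorphism if and only if $\varepsilon$ is invertible, if and only if $F^*$ is $\cv$-fully faithful.
\end{lemma}

\begin{proof}
Let $R,S:\cb\to\cc$ and $H=\cc(R-,S-)$. The 2-cells $R\Rightarrow S$ are the bimodule morphisms $\cb(-,-)\to H$. By \eqref{eq:univ}, the 2-cells $RF\Rightarrow SF$ are the bimodule morphisms $C_F\to H$, and whiskering is composition with $\varepsilon$. Every $H$ arises in this way from its collage, whence the first equivalence. For the second, the counit $F_!F^*\Rightarrow1$ is a transformation of cocontinuous functors, given on representables by $\varepsilon$.
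\end{proof}

\begin{definition}
The \emph{lax dominion} $\Dom(F)$ has as objects the pairs $(b,x)$ with $b\in\cb$ and $x:I\to C_F(b,b)$ such that $\varepsilon(x)=1_b$. The hom-object from $(b,x)$ to $(c,y)$ is the equalizer of
\[
\cb(b,c)\rightrightarrows C_F(b,c),\qquad g\mapsto g\cdot x,\quad g\mapsto y\cdot g .
\]
\end{definition}

The projection $\Dom(F)\to\cb$ is the composite of an inserter and an equifier. Indeed, all pairs $(b,x)$, with the above hom-objects, form the inserter of the two inclusions of $\cb$ in the collage of $C_F$. The morphism $\varepsilon$ defines a common retraction of these inclusions. Whiskering the universal 2-cell with it gives a 2-cell with components $\varepsilon(x)$, and we take the equifier of this 2-cell and the identity. The $\cv$-functor $F$ lifts to $\Dom(F)$ by $a\mapsto(Fa,\iota_a)$.

\begin{definition}
The \emph{dominion tower} of $F$ consists of $\cv$-functors $F_\alpha:\ca\to\cb_\alpha$, one for each ordinal $\alpha$. We put $F_0=F$, let $F_{\alpha+1}$ be the lifting of $F_\alpha$ to $\cb_{\alpha+1}=\Dom(F_\alpha)$, and take limits at limit ordinals. We denote by $\ca_\alpha$ the $\cv$-category with the objects of $\ca$ and with
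\[
\ca_\alpha(a,a')=\cb_\alpha(F_\alpha a,F_\alpha a'),
\]
and by $J_\alpha:\ca\to\ca_\alpha$ the induced identity-on-objects $\cv$-functor. (Thus $\ca_0$ is the full image of $F$, not an underlying ordinary category.)
\end{definition}

By Lemma \ref{l:tower}, every $\cb_\alpha\to\cb$ is a lax strong monomorphism, and it is monic on hom-objects. By construction, we have equalizers
\begin{equation}\label{eq:dom}
\ca_{\alpha+1}(a,a')\longrightarrow\ca_\alpha(a,a')\overset{s}{\underset{t}{\rightrightarrows}}C_{J_\alpha}(a,a'),\qquad s(g)=g\cdot\iota_a,\quad t(g)=\iota_{a'}\cdot g,
\end{equation}
and intersections at limit ordinals. So the $\ca_\alpha(a,a')$ form a descending chain of strong subobjects of $\cb(Fa,Fa')$.

\begin{definition}
The $\cv$-functor $F$ is \emph{bounded} if $\ca_{\kappa+1}\to\ca_\kappa$ is invertible for some $\kappa$. The least such $\kappa$ is its \emph{length} $\ell(F)$.
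\end{definition}

\begin{lemma}\label{l:dom}
For every ordinal $\alpha$:
\begin{enumerate}[(1)]
\item If $H$ is an $\ca_\alpha$-bimodule, every family $w_a:I\to H(a,a)$ which is $\cv$-natural over $\ca$ is $\cv$-natural over $\ca_{\alpha+1}$.
\item The restriction $\cp\ca_{\alpha+1}\to\cp\ca$ is $\cv$-fully faithful on those presheaves that are restrictions of presheaves on $\ca_\alpha$.
\item $\ca_{\alpha+1}\to\ca_\alpha$ is invertible if and only if $J_\alpha$ is a lax epimorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varphi:C_{J_\alpha}\to H$ correspond to $w$ by \eqref{eq:univ}. The maps $g\mapsto g\cdot w_a$ and $g\mapsto w_{a'}\cdot g$ are $\varphi s$ and $\varphi t$, so they agree on $\ca_{\alpha+1}(a,a')$.

(2) For $X,Y\in\cp\ca_\alpha$ and $Z\in\cv$, apply (1) to $H(a,a')=[Z,[Xa',Ya]]$. It shows that the wedges $Z\to[Xa,Ya]$ over $\ca$ and over $\ca_{\alpha+1}$ are the same. Hence so are the two ends.

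(3) Both $s$ and $t$ are sections of $\varepsilon$, so they are equal if $\varepsilon$ is invertible. Conversely, $s$ respects one action of $\ca_\alpha$ and $t$ respects the other. If $s=t$, then $s\varepsilon$ is thus a bimodule endomorphism of $C_{J_\alpha}$ fixing every $\iota_a$. By \eqref{eq:univ} it is the identity, so $\varepsilon$ is invertible.
\end{proof}

The tower also changes objects, possibly in a non-injective way. The next lemma shows that, once the hom-objects have stabilized, one more step is enough. It is related to the results on Cauchy completion in \cite[Section 3]{DM}.

\begin{lemma}\label{l:last}
If $\ca_{\kappa+1}\to\ca_\kappa$ is invertible, then $F_{\kappa+1}$ is a lax epimorphism.
\end{lemma}

\begin{proof}
Replacing $F$ by $F_\kappa$, we may assume $\kappa=0$. By Lemma \ref{l:dom}(1) and \eqref{eq:univ}, the coend $C_F$ is unchanged if it is taken over the full image $\ca_0$ instead of $\ca$. This means that any morphism $Fa'\to Fa$ of $\cb$ can be moved across the tensor sign. Hence the two maps
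\[
C_F(c,d)\otimes C_F(b,c)\rightrightarrows C_F(b,d),\qquad (z,x)\mapsto\varepsilon(z)\cdot x,\quad (z,x)\mapsto z\cdot\varepsilon(x),
\]
are equal: on $z=k\otimes h$ and $x=k'\otimes h'$ they give $k(hk')\otimes h'$ and $k\otimes(hk')h'$.

Let $(b,x)$ be an object of $\Dom(F)$. Then $\varepsilon(g\cdot x)=g$ and $\varepsilon(z)\cdot x=z\cdot\varepsilon(x)=z$. So $\varepsilon:C_F(b,c)\to\cb(b,c)$ is invertible for all $c$. For another object $(c,y)$, the maps $g\mapsto g\cdot x$ and $g\mapsto y\cdot g$ are both sections of this isomorphism, and so they coincide. Thus $\Dom(F)\to\cb$ is $\cv$-fully faithful. Consequently, the component of $\varepsilon$ for $F_1$ at $((b,x),(c,y))$ is the isomorphism $C_F(b,c)\to\cb(b,c)$. Now apply Lemma \ref{l:laxepi}.
\end{proof}

\section{The orthogonal $\LE$-factorization system in $\VCat$}

We first determine, for arbitrary $\cv$, when the tower yields the factorization. We then describe the factorization and its right class with no reference to the tower.

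\begin{notation}
For $F:\ca\to\cb$, let $\ck_F$ be the smallest replete full sub-$\cv$-category of $\cp\ca$ which contains all $\cb(F-,b)$ and is closed under small weighted limits and colimits.
\end{notation}

\begin{theorem}\label{t:bounded}
For $F:\ca\to\cb$ in $\VCat$, the following are equivalent.
\begin{enumerate}[(a)]
\item $F$ is bounded.
\item $\ck_F$ is reflective in $\cp\ca$.
\item $F=ME$, with $E$ a lax epimorphism and $M$ a transfinite composite of inserters and equifiers.
\end{enumerate}
In this case, for $\kappa=\ell(F)$, the $\LE$-factorization of $F$ is $\ca\to\cb_{\kappa+1}\to\cb$. Both $J_\kappa^*$ and $F_{\kappa+1}^*$ are $\cv$-fully faithful with essential image $\ck_F$, and in (c) the height of $M$ is at least $\kappa$.
\end{theorem}

\begin{proof}
Write $X^\alpha_a=\ca_\alpha(J_\alpha-,a)\in\cp\ca$. We claim that $X^\alpha_a\in\ck_F$ for all $\alpha$ and $a$. For $\alpha=0$ this is the definition, and at limit ordinals we use closedness under limits. The presheaf
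\[
C_{J_\alpha}(J_\alpha-,a)=\int^{a'\in\ca}\ca_\alpha(J_\alpha a',a)\otimes X^\alpha_{a'}
\]
is a weighted colimit of the $X^\alpha_{a'}$. The maps $s$ and $t$ of \eqref{eq:dom} are morphisms of $\cp\ca$ from $X_a^\alpha$ to it; for $s$, this is the naturality of $\iota$. Their equalizer is $X_a^{\alpha+1}$, which proves the claim.

\smallskip
(a) $\Rightarrow$ (b) and (c). By Lemmas \ref{l:last} and \ref{l:tower}, $\ca\to\cb_{\kappa+1}\to\cb$ is a $\LE$-factorization of the kind required in (c). Let $G$ be either $J_\kappa$ or $F_{\kappa+1}$. It is a lax epimorphism through which $F$ factors. So $G^*$ is $\cv$-fully faithful, and its essential image is closed under limits and colimits and contains all $\cb(F-,b)$. This image therefore contains $\ck_F$. Conversely, each of its objects is the restriction of a presheaf on $\ca_\kappa\cong\ca_{\kappa+1}$. It is thus a colimit of the $X^\kappa_a$, and lies in $\ck_F$. The reflector is $G^*G_!$.

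\smallskip
(b) $\Rightarrow$ (a). Call a presheaf on $\ca$ \emph{extendable} if it is isomorphic to the restriction of a presheaf on some $\ca_\alpha$. The same then holds for all larger $\alpha$. Given a small diagram of extendable presheaves, choose one $\alpha$ for all of its vertices. By Lemma \ref{l:dom}(2) the diagram lifts to $\cp\ca_{\alpha+1}$, so its weighted limits and colimits are extendable. Each $\cb(F-,b)$ extends to $\ca_0$. Hence all objects of $\ck_F$ are extendable.

Let $\eta_a:\ca(-,a)\to L_a$ be the reflections into $\ck_F$, and choose $\alpha$ such that all $L_a$ extend to $\ca_\alpha$. The Yoneda Lemma for $\ca_\alpha$ gives $p:X^\alpha_a\to L_a$ with $p(1_a)=\eta_a(1_a)$. Since $X^{\alpha+2}_a\in\ck_F$, there is $q:L_a\to X^{\alpha+2}_a$ with $q\eta_a(1_a)=1_a$. The composite
\[
X^\alpha_a\xrightarrow{\ p\ }L_a\xrightarrow{\ q\ }X^{\alpha+2}_a\hookrightarrow X^\alpha_a
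\]
fixes $1_a$, and is $\cv$-natural over $\ca_{\alpha+1}$ by Lemma \ref{l:dom}(2). By the Yoneda Lemma for $\ca_{\alpha+1}$, its restriction to $X^{\alpha+1}_a$ is the inclusion. So this inclusion factors through $X_a^{\alpha+2}$. As $a$ is arbitrary, $\ca_{\alpha+2}\to\ca_{\alpha+1}$ is invertible.

\smallskip
(c) $\Rightarrow$ (a). Let $M$ be given by $(\cc_\alpha)_{\alpha\le\lambda}$, with $\cc_0=\cb$, and let $E_\alpha:\ca\to\cc_\alpha$ be induced by $E$. We construct $G_\alpha:\ca_\alpha\to\cc_\alpha$ with $G_\alpha J_\alpha=E_\alpha$, commuting with the projections of the two chains. We start from the $\cv$-fully faithful $G_0:\ca_0\to\cb$, and take limits at limit ordinals.

Let $i:\ca_{\alpha+1}\to\ca_\alpha$ be the inclusion. An equifier $\cc_{\alpha+1}$ is a full sub-$\cv$-category of $\cc_\alpha$ containing all $E_\alpha a$, so $G_\alpha i$ factors through it. If $\cc_{\alpha+1}$ is the inserter of $R$ and $S$, then $E_{\alpha+1}$ amounts to a 2-cell $RG_\alpha J_\alpha\Rightarrow SG_\alpha J_\alpha$. By Lemma \ref{l:dom}(1) its components form a 2-cell $RG_\alpha i\Rightarrow SG_\alpha i$, and this defines $G_{\alpha+1}$.

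Since $E$ is a lax epimorphism, there is a diagonal $T:\cc_\lambda\to\cb_{\lambda+1}$ over $\cb$ with $TE=F_{\lambda+1}$. Then $TG_\lambda$ gives morphisms $\ca_\lambda(a,a')\to\ca_{\lambda+1}(a,a')$ over $\cb(Fa,Fa')$. Hence $\ell(F)\le\lambda$.
\end{proof}

\begin{theorem}\label{t:main}
Suppose that in $\cv_0$ every descending chain of strong subobjects, indexed by all the ordinals, is eventually constant. Then every 1-cell of $\VCat$ is bounded, and $\VCat$ has an orthogonal $(\LE,\LSM)$-factorization system. Its right class consists precisely of the transfinite composites of inserters and equifiers.

The hypothesis holds if $\cv_0$ is wellpowered with respect to strong monomorphisms, in particular if it has a generating set.
\end{theorem}

\begin{proof}
Each chain $\ca_\alpha(a,a')$ is eventually constant, and there is only a set of pairs $(a,a')$. So every $F$ is bounded and Theorem \ref{t:bounded} applies. If $F$ is a lax strong monomorphism, then $F_{\kappa+1}$ is invertible, by the uniqueness of factorizations. With Lemma \ref{l:tower}, this identifies the right class.

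Finally, let $X$ and $Y$ be strong subobjects of $Z$ through which the same morphisms from generators to $Z$ factor. Then the strong monomorphisms $X\cap Y\to X$ and $X\cap Y\to Y$ are epic, hence invertible. So $Z$ has only a set of strong subobjects.
\end{proof}

The theorem thus covers all locally presentable and all locally bounded bases, as well as complete join-semilattices and compactly generated spaces. We now turn to Kan extensions.

\begin{definition}
Let $F:\ca\to\cb$, and let $\ck\subseteq\cp\ca$ be full and closed under small colimits. A \emph{$\ck$-presentation} of $b\in\cb$ is a pair $(W,\xi)$ such that:
\begin{enumerate}[(i)]
\item $W$ is small-projective in $\ck$, that is, $W\in\ck$ and $\ck(W,-):\ck\to\cv$ preserves small weighted colimits;
\item $\xi:W\to\cb(F-,b)$ exhibits $\cb(-,b)$ as the left Kan extension of $W$ along $F^\op$, that is, its transpose $F_!W\to\cb(-,b)$ is invertible.
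\end{enumerate}
Isomorphisms of presentations are isomorphisms over $\cb(F-,b)$. We say that $F$ \emph{creates absolute colimits} if every $\cp\ca$-presentation of an object $b$ is isomorphic to $(\ca(-,a),F_{-,a})$ for exactly one $a$ with $Fa=b$.
\end{definition}

\begin{lemma}\label{l:create}
Every lax strong monomorphism $M:\cc\to\cd$ creates absolute colimits.
\end{lemma}

\begin{proof}
Let $(W,\xi)$ be a $\cp\cc$-presentation of $d$. Form $Z:\cc\to\cc^+$ by adjoining one new object $w$, with hom-objects determined by a $\cv$-fully faithful $N:\cc^+\to\cp\cc$ which extends the Yoneda embedding and has $Nw=W$. For $u,v\in\cc^+$, the morphism $\varepsilon:C_Z(u,v)\to\cc^+(u,v)$ is the comparison for the preservation by $\cp\cc(Nu,-)$ of the colimit $Nv\cong\int^cNv(c)\otimes\cc(-,c)$. It is invertible because $Nu$ is small-projective. So $Z$ is a lax epimorphism (cf. \cite[Section 3]{DM}).

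We have $M_!NZc\cong\cd(-,Mc)$ canonically, and $M_!Nw\cong\cd(-,d)$ by means of $\xi$. Transporting $M_!N$ along these isomorphisms gives $M^+:\cc^+\to\cd$ with $M^+Z=M$ and $M^+w=d$, whose action on $\cc^+(Z-,w)=W$ is $\xi$. Let $T:\cc^+\to\cc$ be the unique diagonal, so that $TZ=1$ and $MT=M^+$. From $ZTZ=Z$ we get $ZT\cong1$, since $Z$ is a lax epimorphism. Hence $T$ is an equivalence. Its action $W\to\cc(-,Tw)$ is then an isomorphism of presentations of $d=MTw$.

Suppose that $Mc=d$ and that $\theta:W\to\cc(-,c)$ is also an isomorphism of presentations. Transporting $N$ along $\theta$ gives $T':\cc^+\to\cc$ with $T'Z=1$ and $T'w=c$, whose action on $W$ is $\theta$. As $M^+Z=MT'Z$, there is a 2-cell $\varphi:M^+\Rightarrow MT'$ with $\varphi Z$ the identity. Naturality gives $\varphi_w\cdot\xi=\xi$, so $\varphi_w=1_d$ by (ii). Thus $MT'=M^+$. It follows that $T'=T$ and $c=Tw$.
\end{proof}

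\begin{theorem}\label{t:Lan}
Let $F:\ca\to\cb$ be bounded, as is always the case under the hypothesis of Theorem \ref{t:main}. Its $\LE$-factorization $\ca\xrightarrow{E}\ce\xrightarrow{P}\cb$ is as follows.
\begin{enumerate}[(1)]
\item The objects of $\ce$ are the pairs $(b,W)$, where $b\in\cb$ and $W\hookrightarrow\cb(F-,b)$ is a subobject which is a $\ck_F$-presentation of $b$. (Every $\ck_F$-presentation is monic.)
\item The hom-objects are $\ce((b,W),(b',W'))=\cp\ca(W,W')$.
\item $P(b,W)=b$, and $P$ acts on hom-objects by left Kan extension:
\[
\cp\ca(W,W')\to\cp\cb(F_!W,F_!W')\cong\cb(b,b').
\]
\item $Ea=(Fa,L\ca(-,a))$, where $L$ is the reflector onto $\ck_F$ and the morphism $L\ca(-,a)\to\cb(F-,Fa)$ is induced by $F$. On hom-objects, $E$ acts as $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F=PE$ be the factorization of Theorem \ref{t:bounded}. Then $E^*:\cp\ce\to\ck_F$ is an equivalence, and it takes $\cb(P-,b)$ to $\cb(F-,b)$. The invertible counit $E_!E^*\Rightarrow1$ gives $F_!E^*\cong P_!$, and under this isomorphism the transpose of $E^*\xi$ is the transpose of $\xi$. So $E^*$ induces a bijection from the isomorphism classes of $\cp\ce$-presentations of $b$, relative to $P$, to those of $\ck_F$-presentations of $b$, relative to $F$.

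By Lemma \ref{l:create}, the former classes correspond bijectively to the objects $e$ with $Pe=b$. The $\ck_F$-presentation attached to $e$ is $P_{E-,e}:\ce(E-,e)\to\cb(F-,b)$, which is monic. This proves (1). Item (2) holds because $E^*$ and the Yoneda embedding are $\cv$-fully faithful. Item (3) follows from $F_!E^*\cong P_!$, and (4) from $L\cong E^*E_!$, because $P_!$ and $E_!$ extend $P$ and $E$ along the Yoneda embeddings.
\end{proof}

\begin{theorem}\label{t:right}
For $M:\cc\to\cd$ in $\VCat$, the following are equivalent.
\begin{enumerate}[(a)]
\item $M$ is a bounded lax strong monomorphism.
\item $M$ creates absolute colimits, and the presheaves $\cd(M-,d)$ generate $\cp\cc$ under small limits and colimits.
\end{enumerate}
Under the hypothesis of Theorem \ref{t:main}, (b) therefore characterizes the lax strong monomorphisms.
\end{theorem}

\begin{proof}
Either condition makes $M$ bounded; for (b), this is because $\ck_M=\cp\cc$ is reflective. Let $M=PE$ be its factorization, so that (a) holds if and only if $E$ is invertible. By Theorem \ref{t:bounded}, $E^*$ has essential image $\ck_M$.

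If $E$ is invertible, then $\ck_M=\cp\cc$, and Lemma \ref{l:create} gives the rest of (b). Conversely, assume (b). Then $E^*$ is an equivalence, hence so is $E_!$, and $E$ is $\cv$-fully faithful. By Theorem \ref{t:Lan}, creation of absolute colimits says exactly that $E$ is bijective on objects.
\end{proof}

\begin{examples}
(1) Over a commutative quantale all lengths are $0$. The middle $\cv$-category is the full one on those $b$ with $I\le\bigvee_a\cb(Fa,b)\otimes\cb(b,Fa)$. For metric spaces, it is the closure of the image.

(2) Let $\cv=\Ab$ and let $F:R\to S$ be a ring homomorphism. Then $\ca_{\ell(F)}$ is the largest subring $S'\subseteq S$ for which $F$ corestricts to a ring epimorphism $R\to S'$. The objects of $\ce$ are the finitely generated projective right $S'$-submodules $W\subseteq S$ such that multiplication $W\otimes_{S'}S\to S$ is bijective.
\end{examples}

\section{The $\LE$-factorization in $\Cat$}

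In this section $\cv=\Set$. We make the factorization explicit, compare it with the one in \cite{LS}, and determine the possible lengths.

For $g:b\to c$, let $g\dd F$ be the category of factorizations $(h,a,k)$ of $g$ as $b\xrightarrow{h}Fa\xrightarrow{k}c$. The fibre of $\varepsilon$ over $g$ is the set of connected components of $g\dd F$. Hence a morphism $g\in\ca_\alpha(a,a')$ lies in $\ca_{\alpha+1}$ if and only if $(1,a,g)$ and $(g,a',1)$ are connected in $g\dd J_\alpha$.

Write $\ca_\infty=\ca_{\ell(F)}$, and regard its morphisms as morphisms of $\cb$. It is the largest subcategory of $\ca_0$ to which $J_0$ corestricts as a lax epimorphism. Indeed, by induction, any such subcategory lies in every $\ca_\alpha$.

\begin{corollary}\label{c:Cat}
The middle category of the $\LE$-factorization of a functor $F:\ca\to\cb$ has the following description.
\begin{enumerate}[(1)]
\item Its objects are the pairs $(b,[h,a,k])$, where $b\xrightarrow{h}Fa\xrightarrow{k}b$ satisfies $kh=1_b$ and $hk\in\ca_\infty(a,a)$. Here $[h,a,k]=[h',a',k']$ if and only if $h'k\in\ca_\infty(a,a')$ and $hk'\in\ca_\infty(a',a)$.
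\item Its morphisms $(b,[h,a,k])\to(c,[h',a',k'])$ are the morphisms $g:b\to c$ of $\cb$ with $h'gk\in\ca_\infty(a,a')$.
\end{enumerate}
Moreover, $Ea=(Fa,[1,a,1])$. Thus $F$ is a lax strong monomorphism if and only if $\ca\to\ca_\infty$ is invertible and, for each triple in (1), there is exactly one $a'$ over $b$ for which $h$ and $k$ lift to morphisms $a'\to a$ and $a\to a'$.
\end{corollary}

\begin{proof}
A small-projective object $W$ of $\ck_F\simeq\cp\ca_\infty$ is a retract of some $\ca_\infty(-,a)$, given by an idempotent $u$. Then $F_!W$ is the retract of $\cb(-,Fa)$ given by $u$. So an isomorphism $F_!W\cong\cb(-,b)$ is a splitting $u=hk$, $kh=1_b$, in $\cb$. The corresponding subobject of $\cb(F-,b)$ is
\[
k\cdot\ca_\infty(-,a)=\{v\mid hv\in\ca_\infty\}.
\]
By Theorem \ref{t:Lan}, the morphisms $(b,W)\to(c,W')$ are the $g:b\to c$ with $gW\subseteq W'$, that is, with $h'gk\in\ca_\infty$. The case $g=1$ gives the criterion for equality of objects. The last assertion says that $E$ is fully faithful and bijective on objects.
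\end{proof}

Let us recall \cite[Definition 4.3]{LS}. For $P:\ce\to\cb$, a \emph{$P$-split} of $b$ is an object $(h,e,k)$ of $1_b\dd P$ such that $(1,e,hk)$ and $(hk,e,1)$ are connected in $hk\dd P$. Consider $P$-splits $(h,e,k)$ of $b$ and $(h',e',k')$ of $c$, and a morphism $g:b\to c$ such that $(h,e,gk)$ and $(h'g,e',k')$ are connected in $g\dd P$. The functor $P$ is a \emph{discrete splitting bifibration} if all such data lift uniquely to morphisms $b_0\xrightarrow{h_0}e\xrightarrow{k_0}b_0$, $c_0\xrightarrow{h_0'}e'\xrightarrow{k_0'}c_0$ and $g_0:b_0\to c_0$ with $g_0k_0h_0=k_0'h_0'g_0$.

\begin{remark}\label{r:posets}
Let $\sqsubseteq$ and $\le$ be partial orders on a set $X$, the first contained in the second, and let $F:(X,\sqsubseteq)\to(X,\le)$ be the identity map. Then $\ca_\alpha$ is an order $\le_\alpha$ between the two. We have $b\le_{\alpha+1}c$ if and only if $b\le_\alpha c$ and there is a $\sqsubseteq$-zigzag from $b$ to $c$ inside
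\[
[b,c]_\alpha=\{z\mid b\le_\alpha z\le_\alpha c\}.
\]
All $F$-splits consist of identities. Hence $F$ is a discrete splitting bifibration if and only if $\le_1$ equals $\sqsubseteq$. By Corollary \ref{c:Cat}, it is a lax strong monomorphism if and only if \emph{some} $\le_\alpha$ equals $\sqsubseteq$.
\end{remark}

\begin{example}\label{e:four}
Let $X=\{0<1<2<3\}$, and let $\sqsubseteq$ be given by $0\sqsubset2$, $1\sqsubset2$ and $1\sqsubset3$. The zigzag $0\sqsubset2\sqsupset1\sqsubset3$ shows that $0\le_13$, and this is the only pair in $\le_1$ that is not in $\sqsubseteq$. Since $[0,3]_1=\{0,3\}$, the order $\le_2$ equals $\sqsubseteq$. So $F$ is a lax strong monomorphism and is not a discrete splitting bifibration. On the other hand, both factors of
\[
(X,\sqsubseteq)\longrightarrow(X,\le_1)\longrightarrow(X,\le)
\]
are discrete splitting bifibrations. For the second one, observe that the only pairs in $\le$ but not in $\le_1$ are $(0,1)$ and $(2,3)$, whose intervals have two elements.

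Thus discrete splitting bifibrations are not the right class of any orthogonal factorization system, contrary to \cite[Theorem 4.6]{LS}. The construction given there produces the displayed factorization, whose first factor is not a lax epimorphism. The gap is in step (2) of that proof: a zigzag in $g\dd F$ need not lift to $g\dd E$.
\end{example}

\begin{example}\label{e:ins}
The answer to \cite[Question 4.7]{LS} is negative. Let $\cb$ be the full subcategory of pointed sets on a singleton $0$ and a two-element set $b$, and let $M$ be the inclusion of $\{0\}$. The only $M$-split is the identity of $0$, so $M$ is a discrete splitting bifibration. It is also a lax strong monomorphism, being the equifier of the identity and the zero endomorphism of $1_\cb$.

But $M$ is not an inserter. For any functors $R,S:\cb\to\cc$, a morphism $x:R0\to S0$ extends to a natural transformation $R\Rightarrow S$, with component $Rb\to R0\xrightarrow{x}S0\to Sb$. So an inserter with an object over $0$ has one over $b$. Repeating the argument along a chain, we see that any transfinite composite of inserters through which $M$ factors has a section. Hence equifiers cannot be omitted from Theorem \ref{t:main}.
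\end{example}

No fixed number of repetitions of the dominion would be enough either.

\begin{theorem}\label{t:length}
For every ordinal $\lambda$ there is a monotone bijection of posets which is a lax strong monomorphism of length $\lambda$ in $\Cat$. In particular, it is not a transfinite composite of inserters and equifiers of height less than $\lambda$.
\end{theorem}

\begin{proof}
We define by recursion posets $(X_\alpha,\le)$ with least and greatest elements $\bot\ne\top$, together with certain pairs $b<c$ called \emph{edges}. The order $\sqsubseteq$ is the one generated by the edges.

Let $X_0=\{\bot<\top\}$, with no edges. For $\alpha>0$ and $\beta<\alpha$, the \emph{$\beta$-th branch} consists of two disjoint copies $L_\beta$ and $U_\beta$ of $X_\beta$, with all of $L_\beta$ below all of $U_\beta$. Let $m_\beta$ be the top of $L_\beta$ and $n_\beta$ the bottom of $U_\beta$. We obtain $X_\alpha$ from the disjoint union of the branches by identifying all their least elements to $\bot$ and all their greatest elements to $\top$. The edges are those of the copies, together with the \emph{new} edges
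\[
(\bot,n_\beta),\qquad(m_\beta,n_\beta),\qquad(m_\beta,\top)\qquad\qquad(\beta<\alpha).
\]
Thus $X_1$ is Example \ref{e:four}.

We use Remark \ref{r:posets}. Each $[b,c]_\gamma$ is convex for $\sqsubseteq$, so zigzags in it may be taken to be undirected paths of edges. Also, whether $b\le_\gamma c$ depends only on the $\le$-interval from $b$ to $c$, with its edges. As $L_\beta$ and $U_\beta$ are intervals, the orders $\le_\gamma$ restrict on them to those of $X_\beta$. We prove by induction on $\alpha$ that, in $X_\alpha$:
\begin{enumerate}[(i)]
\item $\bot\le_\gamma\top$ if and only if $\gamma\le\alpha$;
\item $\le_{\alpha+1}$ equals $\sqsubseteq$.
\end{enumerate}

(i) For $\gamma<\alpha$, the induction hypothesis gives $\bot\le_\gamma m_\gamma\sqsubset n_\gamma\le_\gamma\top$. So the path $\bot,n_\gamma,m_\gamma,\top$ lies in $[\bot,\top]_\gamma$, and $\bot\le_{\gamma+1}\top$. Taking intersections at limit ordinals, $\bot\le_\gamma\top$ for all $\gamma\le\alpha$. On the other hand, a path from $\bot$ to $\top$ must use a new edge, and so meets some $m_\beta$ or $n_\beta$. Neither lies in $[\bot,\top]_\alpha$, since $\alpha>\beta$. Hence $\bot\le_{\alpha+1}\top$ fails.

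(ii) Let $b\le_{\alpha+1}c$ with $b\neq c$. By (i), $(b,c)\ne(\bot,\top)$, so the interval from $b$ to $c$ lies in one branch, say the $\beta$-th. By induction, $\le_\alpha$ equals $\sqsubseteq$ on $L_\beta$ and on $U_\beta$. We may thus assume $b\in L_\beta$ and $c\in U_\beta$. A path from $b$ to $c$ in $[b,c]_\alpha$ then uses a new edge $(z,z')$ with $z\in L_\beta$ and $z'\in U_\beta$. From $b\le_\alpha z$ and $z'\le_\alpha c$ we get $b\sqsubseteq z\sqsubset z'\sqsubseteq c$.

So $(X_\alpha,\sqsubseteq)\to(X_\alpha,\le)$ is a lax strong monomorphism of length $\alpha+1$. For a limit ordinal $\lambda$, take the disjoint union of these maps over $\alpha<\lambda$; for $\lambda=0$, take an identity. The last assertion follows from Theorem \ref{t:bounded}.
\end{proof}

\section{A base without the $\LE$-factorization}

We end by showing that Assumption \ref{a:V} alone does not give the factorization, and that exactness properties of $\cv_0$ cannot replace the chain condition.

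\begin{theorem}\label{t:fail}
There is a $\cv$ satisfying Assumption \ref{a:V}, in which every morphism is a regular epimorphism followed by a regular monomorphism, such that the $\cv$-functor from the unit $\cv$-category $\ci$ to the terminal $\cv$-category has no $\LE$-factorization.
\end{theorem}

\begin{proof}
(1) \emph{An ordinary category.} Let $\D$ have two kinds of objects: pairs $(\alpha,S)$, with $\alpha$ an ordinal and $S$ a set with two distinct base points; and symbols $t_\beta$, one for each ordinal $\beta$. We say that $(\alpha,S)$ has \emph{level} $\alpha$, and that each $t_\beta$ is a level of its own. The levels are ordered by
\[
0<1<\dots<\alpha<\dots\quad\dots<t_\beta<\dots<t_1<t_0 .
\]
The morphisms $(\alpha,S)\to(\alpha,S')$ are the maps preserving both base points, and $t_\beta$ has only its identity endomorphism. Between objects of different levels there is exactly one morphism upwards and none downwards.

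The category $\D$ is complete. A small diagram consisting only of objects $t_\beta$ has as limit $t_\gamma$, with $\gamma$ the supremum of the indices. For any other small diagram, let $\alpha$ be the least level occurring. Replace the objects of higher level by a singleton, and take the limit $S$ in bipointed sets. Its base points are distinct, and $(\alpha,S)$ is the limit in $\D$.

The category $\D$ is also cocomplete. If some $t_\beta$ occurs in a small diagram, the one with least index is the colimit. Otherwise, let $\alpha$ be the supremum of the levels. Replace the objects of lower level by the initial bipointed set $2$, and take the colimit $S$ in bipointed sets. If the base points of $S$ are distinct, the colimit in $\D$ is $(\alpha,S)$. If not, there is no cocone with vertex of level at most $\alpha$, and the colimit is $(\alpha+1,2)$.

Put $\C=\D^\op$ and $x_\alpha=(\alpha,2)$. The coequalizer of the projections $2\times2\rightrightarrows2$ identifies the base points. So the above formulas give, in $\C$:
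\begin{enumerate}[(i)]
\item $x_0$ is terminal, $x_{\alpha+1}$ is the equalizer of the coprojections $x_\alpha\rightrightarrows x_\alpha+x_\alpha$, and $x_\lambda=\lim_{\alpha<\lambda}x_\alpha$ for limit ordinals $\lambda$;
\item $t_\beta+t_\beta=t_\beta$, and there is a morphism $t_\beta\to t_\gamma$ only if $\beta\le\gamma$;
\item an object with morphisms to all $x_\alpha$ is some $t_\gamma$.
\end{enumerate}

\smallskip
(2) \emph{The base.} The complete and cocomplete category $\cw=\Set\times\C$ is symmetric monoidal closed, with unit $(1,0)$ and
\begin{align*}
(S,X)\otimes(T,Y)&=(S\times T,\ S\cdot Y+T\cdot X),\\
[(T,Y),(U,Z)]&=(U^T\times\C(Y,Z),\ Z^T).
\end{align*}
Let $\cv_0$ be the category of small presheaves on $\cw$, that is, of small colimits of representables, and let $y:\cw\to\cv_0$ be the Yoneda embedding. This category is locally small and cocomplete. It is complete because $\cw$ is \cite[Corollary 3.9]{DL}. Limits and colimits are pointwise, so every morphism is a regular epimorphism followed by a regular monomorphism.

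Day convolution makes $\cv_0$ symmetric monoidal, with $\otimes$ cocontinuous in each variable and $y$ strong monoidal. It is closed, with
\[
[\colim_i\,yv_i,\ \colim_j\,yw_j]=\lim\nolimits_i\,\colim_j\,y[v_i,w_j].
\]

\smallskip
(3) \emph{The $\cv$-functor.} For $X\in\C$, put $R_X=y(1,X)$. Then $R_X\otimes R_X\cong R_{X+X}$, and the codiagonal makes $R_X$ a monoid, which we regard as a one-object $\cv$-category. The two maps $R_X\rightrightarrows R_X\otimes R_X$ given by the unit are induced by the coprojections.

Let $F:\ci\to R_{x_0}$ be the unit; its codomain is the terminal $\cv$-category. Since $y$ preserves limits, (i) and \eqref{eq:dom} show that the hom-object of $\ca_\alpha$ is $R_{x_\alpha}$ for all $\alpha$. By (ii) and Lemma \ref{l:laxepi}, each $\ci\to R_{t_\beta}$ is a lax epimorphism.

Suppose that $F$ has a $\LE$-factorization $\ci\xrightarrow{E}\ce\xrightarrow{P}R_{x_0}$, and let $Q$ be the endomorphism object of the object picked out by $E$. The diagonals for $E$ and the lax strong monomorphisms $\cb_\alpha\to R_{x_0}$ give morphisms $Q\to R_{x_\alpha}$ for all $\alpha$. The diagonals for $\ci\to R_{t_\beta}$ and $P$ give morphisms $R_{t_\beta}\to Q$ for all $\beta$.

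Write $Q$ as a small colimit of representables $y(S_i,Z_i)$. Each $Z_i$ has morphisms to all $x_\alpha$, so $Z_i=t_{\gamma_i}$ by (iii). Choose $\beta$ larger than every $\gamma_i$. As $R_{t_\beta}$ is representable, $R_{t_\beta}\to Q$ factors through some $y(S_i,Z_i)$. This gives a morphism $t_\beta\to t_{\gamma_i}$ in $\C$, contradicting (ii).
\end{proof}

Theorem \ref{t:bounded} is an exact criterion for a $\cv$-functor to factor through inserters and equifiers. For the base itself, we have only the sufficient condition of Theorem \ref{t:main}, and we do not claim that it is necessary.

\begin{question}
Is there an intrinsic condition on $\cv$ which is equivalent to the existence of all $\LE$-factorizations in $\VCat$?
\end{question}

\end{document}
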